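# Distributivity and completeness in Kleene algebra with hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pous, Rot and Wagemaker gave sufficient conditions for a set of Kleene algebra hypotheses to reduce to the empty set, and hence to be complete. We give necessary and sufficient conditions. A reduction survives the addition of uninterpreted letters exactly when the lattice of closed regular languages is distributive. For two large classes of hypotheses, reducibility, completeness and decidability are each equivalent to distributivity once an uninterpreted letter is present. We answer an open question of those authors negatively: the hypothesis $1\le p+q$ has no reduction, and its theory is incomplete and undecidable. We also extend their completeness theorem for a full element from KAT to every stably reducible theory.

## 1. Introduction

### Setting

All alphabets are finite. By Kozen's completeness theorem [8], we identify regular expressions with regular languages. A set $H$ of *hypotheses* over $\Sigma$ consists of inequations $E\le F$ between regular subsets of $\Sigma^*$. We write $R\le_H S$ if $R\le S$ is provable from $H$ in Kleene algebra.

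A language $X$ is *closed* if $uFv\subseteq X$ implies $uEv\subseteq X$, for all words $u,v$ and all $E\le F$ in $H$. Let $\mathrm{cl}(X)$ be the least closed superset of $X$. An inequation $R\le S$ is *valid* if $R\subseteq\mathrm{cl}(S)$. Equivalently, it follows from $H$ in all $*$-continuous Kleene algebras [5].

We call $H$

- *complete* if every valid inequation is provable;
- *reducible* if, for every regular $L$, the language $\mathrm{cl}(L)$ is regular and $\mathrm{cl}(L)\le_H L$. This is "reduces to the empty set" in [13].

These notions depend on the alphabet. We may regard $H$ over any $\Sigma'\supseteq\Sigma$, and then write $\mathrm{cl}'$ for the closure. Letters of $\Sigma'\setminus\Sigma$ are *fresh*. For example, the actions of Kleene algebra with tests (KAT) are fresh for the axioms about tests. We call $H$ *stably reducible* if it is reducible over every $\Sigma'\supseteq\Sigma$.

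The closed subsets of $\Sigma^*$ form a lattice with meet $X\cap Y$ and join $X\vee Y=\mathrm{cl}(X\cup Y)$. We call $H$ **distributive** if the sublattice generated by the closures of regular languages is distributive. If $H$ is reducible over $\Sigma$, this sublattice consists of the regular closed languages. If every right-hand side is a single word, joins are unions, so $H$ is distributive.

### Previous results

Reductions are known for $E\le0$ (Cohen [3]), for $x\le w$ with $|x|\le1$ and $w$ a word (Kozen and Mamouras [9]), and for $1=\sum_{a\in S}a$ (Doumane, Kuperberg, Pous and Pradic [5]).

Pous, Rot and Wagemaker [13] combine reductions under commutation conditions. They obtain completeness for KAT, Kleene algebra with observations (KAO) and its bounded variant (KABO), NetKAT, Kleene algebra with a distributive lattice of tests (KAPT), and KAT with a full element or with converse. See also [14] for the full element. They leave open whether hypotheses $1\le\sum_{a\in S}a$ are reducible [13, Remark 3.9].

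Since then, Chung and Kappé [2] have constructed partial reductions for hypotheses $E\le w$. Mulder, Pous and Wagemaker [12] have extended the framework beyond monoids. Completeness is also known for finite semirings of weights that commute with the actions; see [15]. All of these results give sufficient conditions.

On the negative side, hypotheses $a\le\sum_i b_i$ give undecidability when they are part of the input [5]. Commutativity conditions also give undecidability [1, 10], and for them the exact boundary is transitivity [16].

### New results

Call $H$ *finitary* if all its right-hand sides are finite languages. Call it *short* if, apart from finitely many hypotheses $E\le0$, each hypothesis has the form $x\le F$, with $x$ a letter or the empty word and $F$ finite. Short hypotheses include the three families from [3, 5, 9], the family in the open question, and all their mixtures.

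**Theorem A.** For any set $H$ of hypotheses over $\Sigma$, the following are equivalent.

1. $H$ is stably reducible.
2. $H$ is reducible over some $\Sigma'\supsetneq\Sigma$.
3. $H$ is reducible over $\Sigma$ and distributive.

**Theorem B.** Let $H$ be finitary, or reducible over $\Sigma$. Suppose $H$ is not distributive. Then over every $\Sigma'\supsetneq\Sigma$:

- some regular language has a non-regular closure;
- provability and validity are both undecidable;
- $H$ is incomplete, provided it is recursively enumerable.

**Theorem C (dichotomy).** Let $H$ be finite, and either short or reducible over $\Sigma$. Over every $\Sigma'\supsetneq\Sigma$, each of the following is equivalent to distributivity of $H$:

- $H$ is reducible;
- $H$ is complete;
- provability is decidable;
- validity is decidable;
- closure preserves regularity.

In particular, Kleene algebra with constants from a finite Kleene algebra $K$ is complete exactly when the lattice of $K$ is distributive (Corollary 6). This extends the theorems for KAT and KAPT to their exact limit.

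**Theorem D.** The following theories are not reducible, not complete and not decidable:

1. the single hypothesis $1\le p+q$, already over the alphabet $\{p,q\}$;
2. KAT with one test, two actions $p,q$, and the single hypothesis $p\le pp$.

Part 1 answers the question in [13, Remark 3.9]. Part 2 shows that a union of two stably reducible theories can be undecidable even when their alphabets are disjoint.

**Theorem E.** Let $H$ be stably reducible over $\Sigma$, and let $\top\notin\Sigma$. Let $H^\top$ consist of $H$ and all hypotheses $R\le\top$ and $R\le R\top R$, for $R$ regular over $\Sigma\cup\{\top\}$. Then $H^\top$ is reducible, hence complete. It is decidable if $H$ is finite.

Theorem E was known for plain Kleene algebra and for KAT [13, 14]. It now also covers KAPT, NetKAT and KAO. The last of these was proposed as future work in [13].

Distributivity alone does not imply completeness for arbitrary $H$, as commutativity conditions show. We do not treat converse.

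## 2. Basic facts

**(F1)** If $R\le_H S$, then $R\subseteq\mathrm{cl}(S)$. Also $\mathrm{cl}(X)\,\mathrm{cl}(Y)\subseteq\mathrm{cl}(XY)$ for all $X,Y$. See [5] or [13, Theorem 2.4 and Lemma 5.6].

**(F2)** Let $\rho,\rho'$ be regular substitutions with $\rho(d)\le_H\rho'(d)$ for each letter $d$. Then $\rho(K)\le_H\rho'(K)$ for every regular $K$. This follows by induction on an expression for $K$, since all operations are monotone.

**(F3)** Call $O$ *open* if its complement is closed. This means that whenever $uEv$ meets $O$, so does $uFv$. An open set meets $\mathrm{cl}(X)$ if and only if it meets $X$. An open subset of $\Sigma^*$ remains open over $\Sigma'$.

If $O_1,O_2$ are open and $g$ is fresh, then $O_1gO_2$ is open. Indeed, let $uev=y_1gy_2$ with $e\in E$ and $y_i\in O_i$. The displayed $g$ lies in $u$ or in $v$, say $v=v_1gy_2$. Then $uev_1\in O_1$, so $ufv_1\in O_1$ for some $f\in F$, and $ufv\in O_1gO_2$.

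**(F4)** For $X\subseteq\Sigma^*$ we have $\mathrm{cl}'(X)\cap\Sigma^*=\mathrm{cl}(X)$. The left side is closed over $\Sigma$, which gives one inclusion, and (F3) gives the other. Fresh letters also do not change which inequations over $\Sigma$ are provable: substitute $0$ for them in a proof.

**(F5)** If $H$ is finitary and $w\in\mathrm{cl}(X)$, then $w\le_H X_0$ for some finite $X_0\subseteq X$. Indeed, the words with this property form a closed superset of $X$.

**(F6)** If $H$ is reducible, it is complete, since a valid inequation gives $R\subseteq\mathrm{cl}(S)\le_H S$.

If $H$ is also finite, then $\mathrm{cl}(S)$ is computable, so the theory is decidable. To compute it, search for a closed regular $S'\supseteq S$ together with a proof of $S'\le S$. Closedness of $S'$ can be checked in its syntactic monoid, and $S'=\mathrm{cl}(S)$ by (F1).

*Remark.* In [13], a reduction $r$ may take values over a smaller alphabet. This still implies reducibility in our sense. Let $\rho$ be the substitution $a\mapsto r(a)$. The regular language $K=\{w:\rho(w)\subseteq r(L)\}$ contains $\mathrm{cl}(L)$, and $K\le_H\rho(K)\subseteq r(L)\le_H L$. Hence $K=\mathrm{cl}(L)$.

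## 3. Distributivity gives reductions

Let $L\subseteq\Sigma'^*$ be recognised by a morphism $h:\Sigma'^*\to M$ into a finite monoid. For $m\in M$ and $T\subseteq M$, define the following subsets of $\Sigma^*$:

$$B_m=h^{-1}(m)\cap\Sigma^*,\qquad D_T=\bigcap_{m\in T}\mathrm{cl}(B_m),\qquad O_T=\Sigma^*\setminus\bigvee_{m\notin T}\mathrm{cl}(B_m).$$

The set $O_T$ is open, and $h(O_T)\subseteq T$. The *type* of $u\in\Sigma^*$ is

$$t(u)=\{T\subseteq M: u\in O_T\}.$$

For a fresh letter $g$, put $t(g)=\{\{h(g)\}\}$.

A sequence $t_1,\dots,t_n$ of families of subsets of $M$ is *winning* if $T_1\cdots T_n$ meets $h(L)$ for every choice of $T_i\in t_i$.

**Lemma 1.** If $H$ is distributive, every $u\in\Sigma^*$ belongs to $\bigvee_{T\in t(u)}D_T$.

*Proof.* By the definition of $t(u)$ and distributivity,

$$u\in\bigcap_{T\notin t(u)}\ \bigvee_{m\notin T}\mathrm{cl}(B_m)=\bigvee_f D_{\mathrm{im}f}.$$

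Here $f$ ranges over the functions choosing an element $f(T)\notin T$ for each $T\notin t(u)$. Let $U=\mathrm{im}f$. If $U\notin t(u)$, then $f(U)$ is both in $U$ and outside $U$. So $U\in t(u)$. ∎

**Lemma 2.** Let $H$ be distributive. Let $w=u_0g_1u_1\cdots g_nu_n$, with $u_i\in\Sigma^*$ and each $g_i$ fresh. Then $w\in\mathrm{cl}'(L)$ if and only if $t(u_0),t(g_1),\dots,t(u_n)$ is winning.

*Proof.* Suppose $w\in\mathrm{cl}'(L)$, and choose $T_i\in t(u_i)$. The set $O_{T_0}g_1\cdots g_nO_{T_n}$ is open by (F3) and contains $w$, so it meets $L$. Hence $T_0h(g_1)\cdots h(g_n)T_n$ meets $h(L)$.

Conversely, suppose the sequence is winning. For each choice of $T_i\in t(u_i)$, there are $m_i\in T_i$ with $B_{m_0}g_1\cdots g_nB_{m_n}\subseteq L$. By (F1), $D_{T_0}g_1\cdots g_nD_{T_n}\subseteq\mathrm{cl}'(L)$. Take the union over all choices. Lemma 1 and (F1) then give $w\in\mathrm{cl}'(L)$. ∎

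The next lemma turns the winning condition into a proof. Say that a regular language $R$ is *covered* by a family $t$ if there are regular languages $C_T$, for $T\in t$, with

$$R\le_H\bigcup_{T\in t}C_T\qquad\text{and}\qquad C_T\le_H h^{-1}(m)\ \text{ for all }m\in T.$$

**Lemma 3.** Let $\rho$ be a regular substitution on a finite alphabet $\Delta$, and suppose each $\rho(d)$ is covered by a family $t_d$. Then

$$K=\{d_1\cdots d_n: t_{d_1},\dots,t_{d_n}\text{ is winning}\}$$

is regular, and $\rho(K)\le_H L$.

*Proof.* Taking unions, we may use the same languages $C_T$ for all $d$, with $C_T=\emptyset$ for unused $T$.

Let $K_2$ be the regular set of words $(T_1,m_1)\cdots(T_n,m_n)$ with $m_i\in T_i$ and $m_1\cdots m_n\in h(L)$. Let $K_1$ be its projection to the first coordinates. Let $\theta$ be the finite substitution $d\mapsto t_d$. Then $K=\{z:\theta(z)\subseteq K_1\}$. This language is regular, since a nondeterministic automaton can guess a word of $\theta(z)$ outside $K_1$.

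Let $\gamma$ be the substitution $T\mapsto C_T$. By (F2),

$$\rho(K)\le_H\gamma(\theta(K))\subseteq\gamma(K_1).$$

Now $\gamma(K_1)$ is the image of $K_2$ under $(T,m)\mapsto C_T$. By (F2) again, it is provably below the image of $K_2$ under $(T,m)\mapsto h^{-1}(m)$. That image is contained in $L$. ∎

**Proposition 4.** Let $H$ be distributive.

(a) If $H$ is reducible over $\Sigma$, it is stably reducible.

(b) If $H$ is short, it is stably reducible.

*Proof.* (a) All the sets $D_T$ and $O_T$ are regular. So for each family $t$, the language $\rho(t)=\{u\in\Sigma^*:t(u)=t\}$ is regular. By Lemma 1 and reducibility, it is covered by $t$, with $C_T=D_T$. For fresh $g$, the language $\rho(g)=\{g\}$ is covered by $t(g)$.

Apply Lemma 3, with $\Delta$ consisting of the families and the fresh letters. Let $K'$ be the regular set of words in $K$ of the form $t_0g_1t_1\cdots g_nt_n$. Lemma 2 gives $\mathrm{cl}'(L)=\rho(K')$. This language is regular and provably below $L$.

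(b) By (a), it suffices to treat a regular $L\subseteq\Sigma^*$. We may assume that $L$ contains $\Sigma^*E\Sigma^*$ for each hypothesis $E\le0$, since adding these words gives a provably equal language.

Let $\Sigma'=\Sigma\cup\{\#\}$, and let $\pi$ be the morphism erasing $\#$. We claim that

$$\mathrm{cl}'(\pi^{-1}L)=\pi^{-1}(\mathrm{cl}\,L).\tag{1}$$

The right side is closed, which gives one inclusion. For the other, it suffices to show that

$$X=\{w\in\Sigma^*:\pi^{-1}(w)\subseteq\mathrm{cl}'(\pi^{-1}L)\}$$

is closed. It contains $L$, so it is closed under the hypotheses $E\le0$.

Consider a hypothesis $x\le F$, and suppose $uFv\subseteq X$. Since $|x|\le1$, each word of $\pi^{-1}(uxv)$ has the form $u'xv'$, with $\pi(u')=u$ and $\pi(v')=v$. We have $u'Fv'\subseteq\mathrm{cl}'(\pi^{-1}L)$, so $u'xv'$ lies in this closure too. Thus $uxv\in X$, which proves (1).

Let $h$ recognise $L$, and put $h(\#)=1$. Apply Lemma 2 to $\pi^{-1}L$ and the word $a_1\#\cdots\#a_n$. By (1), for $n\ge1$ and letters $a_i\in\Sigma$,

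$$a_1\cdots a_n\in\mathrm{cl}(L)\iff t(a_1),\dots,t(a_n)\text{ is winning}.$$

By Lemma 1 and (F5), each letter $a$ is provably below a union of finite sets $C_T\subseteq D_T$, with $T\in t(a)$. By (F5) again, $C_T\le_H B_m$ for $m\in T$. So $\{a\}$ is covered by $t(a)$.

Lemma 3 now shows that $\mathrm{cl}(L)\cap\Sigma^+$ is regular and provably below $L$. The empty word is handled by (F5). ∎

## 4. Non-distributivity gives undecidability

We prove Theorem B. By (F4), we may take $\Sigma'=\Sigma\cup\{\#\}$.

The letter $\#$ divides a word into blocks, and closed languages with a fixed number of blocks behave like a tensor power of the lattice. The role of distributivity is analogous to the theorem of Grätzer and Wehrung that the flat semilattices are the distributive ones [6]. We do not use that theorem.

### 4.1 A write-once memory cell

A non-distributive lattice contains $M_3$ or $N_5$ as a sublattice [4]. Hence there are closed $A,B,C\subseteq\Sigma^*$ with

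$$C\subseteq A\vee B,\qquad C\not\subseteq A,\qquad B\cap C=A\cap B,$$

and one of the following holds:

- **(M)** $A\cap C=A\cap B$;
- **(N)** $A\subseteq C$.

Choose $w_c\in C\setminus A$ and put $R_c=\{w_c\}$. Note that $w_c\notin B$. There are regular $R_a\subseteq A$ and $R_b\subseteq B$ with

$$R_c\le_H R_a+R_b.\tag{2}$$

In the finitary case, use (F5). In the reducible case, take $A$ and $B$ themselves. Since $A$ is closed and $w_c\notin A$, we can choose $w_b\in R_b\setminus A$.

Let $a,b,c$ be three auxiliary symbols. For non-empty words over them, define

$$\sigma(s_1\cdots s_n)=R_{s_1}\#\cdots\#R_{s_n}.$$

Extended to languages, $\sigma$ effectively preserves regularity. For $g=s_1\cdots s_n\in\{b,c\}^+$, put $\hat g=w_{s_1}\#\cdots\#w_{s_n}$, so that $\hat g\in\sigma(g)$.

View a regular set $G\subseteq\{b,c\}^+$ as a directed graph, with an edge $ucv\to ubv$ whenever both words lie in $G$. A *system* is a pair $(G,Z)$ in which every vertex of $G$ has at most one successor and $Z\subseteq G$ is a regular set of sinks. Let $W$ be the set of vertices from which $Z$ is reachable. Then

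$$g\in W\iff g'\in W\qquad\text{for every edge }g\to g'.\tag{3}$$

Associate with the system the regular languages

$$P=\{uav: ucv\to ubv\text{ is an edge}\},\qquad L=\sigma(Z\cup P).$$

**Lemma 5.** Let $g\in\{b,c\}^+$.

(a) If $g\in W$, then $\sigma(g)\le_H L$.

(b) If $\hat g\in\mathrm{cl}'(L)$, then $g\in W$.

*Proof.* (a) For an edge, (2) gives $\sigma(ucv)\le_H\sigma(uav)+\sigma(ubv)$, and $\sigma(uav)\subseteq L$. Induct on the distance to $Z$.

(b) We construct a closed superset of $L$. Define five subsets of $\{a,b,c\}$, called *flats*, and a closed language $[S]$ for each flat $S$:

| $S$ | $\emptyset$ | $\{a\}$ | $\{b\}$ | $\{c\}$ in case (M), $\{a,c\}$ in case (N) | $\{a,b,c\}$ |
|---|---|---|---|---|---|
| $[S]$ | $A\cap B$ | $A$ | $B$ | $C$ | $\Sigma^*$ |

Flats are closed under intersection, and $S\mapsto[S]$ preserves intersections. So each $x\in\Sigma^*$ has a least flat $\lambda(x)$ with $x\in[\lambda(x)]$. For every flat $S$,

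$$\lambda(x)\subseteq S\iff x\in[S].$$

The choice of $w_b$ and $w_c$ gives $b\in\lambda(w_b)$ and $c\in\lambda(w_c)$.

*Claim.* There is a set $J\subseteq\{a,b,c\}^+$ such that

- $P\subseteq J$ and $J\cap\{b,c\}^+=W$;
- every *line* $J_{u,v}=\{s\in\{a,b,c\}:usv\in J\}$ is a flat.

In case (M), the flats are the sets whose size is not two. Take $J=W\cup P$.

- Suppose $uv$ contains no $a$. The line contains $a$ if and only if $ubv,ucv\in G$. It contains $b$ if and only if $ubv\in W$, and $c$ if and only if $ucv\in W$. By (3), any two of these conditions imply the third.
- Suppose $uv$ contains an $a$. Then the line omits $a$. If it contained both $b$ and $c$, then $ubv,ucv\in P$. Replacing the $a$ in $ucv$ by $c$ would give a vertex with two successors, which is impossible.

In case (N), the flats are the sets satisfying two implications: $c$ implies $a$, and $a,b$ together imply $c$. Let $J$ consist of $W$ and all words that contain an $a$ and belong to $G$ once every $a$ is replaced by $c$.

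- Suppose $uv$ contains no $a$. The line contains $a$ if and only if $ucv\in G$. The conditions for $b$ and $c$ are as above. The first implication holds because $W\subseteq G$, and the second holds by (3).
- Suppose $uv$ contains an $a$. The line contains $a$ if and only if it contains $c$, so both implications hold.

This proves the claim. Now put

$$U=\{x_1\#\cdots\#x_n: n\ge1,\ x_i\in\Sigma^*,\ \lambda(x_1)\cdots\lambda(x_n)\subseteq J\}.$$

Fix all blocks except $x_i$. Membership in $U$ then says that $\lambda(x_i)\subseteq S$, where $S$ is an intersection of lines and hence a flat. So it says that $x_i$ belongs to the closed set $[S]$. Every application of a hypothesis takes place inside one block. Therefore $U$ is closed.

Next we check that $L\subseteq U$. We have $Z\cup P\subseteq J$. For $x\in R_s$ we have $\lambda(x)\subseteq\{s\}$, except that $\lambda(w_c)=\{a,c\}$ in case (N). In that case $J$ is closed under replacing a $c$ by an $a$, since its lines are flats. Hence $L\subseteq U$.

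Finally, if $\hat g\in\mathrm{cl}'(L)$, then $\hat g\in U$. Since $b\in\lambda(w_b)$ and $c\in\lambda(w_c)$, we get $g\in J$, and so $g\in W$. ∎

The rest of the proof uses only (2) and Lemma 5.

### 4.2 A non-regular closure

Take

$$G=\{b^ic^nbc^mb^j: n,m\ge1,\ i-j\equiv0\text{ or }1\pmod 3\},$$

$$Z=\{b^icbcb^j:i\equiv j\pmod 3\}.$$

If $i\equiv j$, the only possible edge changes the first $c$, and it exists when $n\ge2$. If $i-j\equiv1$, the only possible edge changes the last $c$, and it exists when $m\ge2$. So $(G,Z)$ is a system, and $c^nbc^m\in W$ if and only if $n=m$.

By Lemma 5, for $n,m\ge1$,

$$(w_c\#)^n\,w_b\,(\#w_c)^m\in\mathrm{cl}'(L)\iff n=m.$$

Thus $\mathrm{cl}'(L)$ has infinitely many residuals and is not regular.

### 4.3 Simulating a counter machine

Consider a deterministic machine with two integer counters, both initially zero. It has an initial state $q_0$ and halting states acc and rej. Every other state $q$ has one of two instructions:

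- perform $o\in\{\mathrm{inc}_1,\mathrm{dec}_1,\mathrm{inc}_2,\mathrm{dec}_2\}$ and go to $q'$;
- if counter $i$ is zero, go to $q'$, and otherwise go to $q''$.

Such machines simulate Turing machines [11]. Hence the sets of accepting and rejecting machines are recursively inseparable, and the set of non-rejecting machines is not recursively enumerable. The use of inseparability in this setting follows [1, 10].

We encode the control by the following transitions between sets of *places*:

- for each operation $o$, the transition $\tau_o:\{o^{\rm in}\}\to\{o^{\rm out}\}$;
- for each state $q$ performing $o$, the transitions $\{q\}\to\{\bar q,o^{\rm in}\}$ and $\{\bar q,o^{\rm out}\}\to\{q'\}$;
- for each testing state $q$, the transitions $\{q\}\to\{q^=\}$, $\{q\}\to\{q^{\ne}\}$, $\{q^=\}\to\{q'\}$ and $\{q^{\ne}\}\to\{q''\}$.

The source and target of each transition are disjoint.

Let $k$ be the number of transitions. A vector $x\in\mathbb N^k$ records how often each has fired. Identify sets of places with their characteristic vectors over $\mathbb Z/3$. Define the *marking* and the *counter values* of $x$ by

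$$\mu(x)=\{q_0\}+\sum_\tau x_\tau\bigl(\mathrm{target}(\tau)-\mathrm{source}(\tau)\bigr)\pmod 3,$$

$$v_i(x)=x_{\tau_{\mathrm{inc}_i}}-x_{\tau_{\mathrm{dec}_i}}.$$

Let $X$ be the set of $x$ whose marking is one of the following:

- $\{q\}$, for a state $q$;
- $\{\bar q,o^{\rm in}\}$ or $\{\bar q,o^{\rm out}\}$, where $q$ performs $o$;
- $\{q^=\}$ with $v_i(x)=0$, or $\{q^{\ne}\}$ with $v_i(x)\ne0$, where $q$ tests counter $i$.

Write $e_\tau$ for a unit vector. If $x$ and $x+e_\tau$ both lie in $X$, then $\mathrm{source}(\tau)\subseteq\mu(x)$. Otherwise some coordinate of $\mu(x+e_\tau)$ would be $2$.

Inspecting the markings, each $x\in X$ therefore has exactly one successor $x+e_\tau\in X$, unless its marking is a halting state, when it has none. At a testing state, the condition on $v_i$ selects the branch. So the unique path from $0$ simulates the machine.

For $n\ge1$ and $x\in[0,n]^k$, let $\langle x\rangle_n\in\{b,c\}^{kn}$ consist of $n$ groups of $k$ letters. Position $\tau$ of group $j$ is $b$ if and only if $j\le x_\tau$. Put

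$$G=\{\langle x\rangle_n:n\ge1,\ x\in X\cap[0,n]^k\}.$$

This language is effectively regular. An automaton checks that each of the $k$ tracks lies in $b^*c^*$, computes $x$ modulo $3$, and tests $v_i(x)=0$ by comparing two tracks.

The edges of $G$ are exactly the steps $x\to x+e_\tau$ of $X$ that stay in $[0,n]^k$. Let $Z$ be the regular set of sinks whose marking is not $\{\mathrm{rej}\}$. Then $(G,Z)$ is a system. Let $L$ be its language, and put $I=\sigma((c^k)^+)$.

The path from $c^{kn}=\langle0\rangle_n$ simulates the machine until it halts or is about to leave $[0,n]^k$. So Lemma 5 gives

$$I\le L\text{ is valid}\iff\text{the machine does not reject}.\tag{4}$$

We also claim that

$$\text{if the machine accepts, then }I\le_H L.\tag{5}$$

Let $x^0,\dots,x^r$ be the accepting path, contained in $[0,n_0]^k$. Put $Y_i=\langle x^i\rangle_{n_0}(c^k)^*$. For $i<r$ there are words $u,v$ with $Y_i=ucv(c^k)^*$ and $Y_{i+1}=ubv(c^k)^*$. Moreover $uav(c^k)^*\subseteq P$.

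One application of (2) therefore gives $\sigma(Y_i)\le_H L+\sigma(Y_{i+1})$. Since $Y_r\subseteq Z$, we obtain $\sigma(Y_0)\le_H L$. The finitely many words $c^{kn}$ with $n<n_0$ lie in $W$, so Lemma 5(a) covers them. This proves (5).

By (4), (5) and soundness, a decision procedure for provability or for validity would separate accepting from rejecting machines. If $H$ were recursively enumerable and complete, then (4) would let us enumerate the non-rejecting machines. Both are impossible, and Theorem B follows. ∎

## 5. The characterisations and their applications

**Proof of Theorem A.** Clearly 1 implies 2. Assume 2. By (F4), $H$ is reducible over $\Sigma$, and by Theorem B it is then distributive. Finally, 3 implies 1 by Proposition 4(a). ∎

**Proof of Theorem C.** If $H$ is distributive, all five properties hold by Proposition 4 and (F6). Otherwise all five fail by Theorem B, since short hypotheses are finitary. ∎

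### 5.1 Proof of Theorem D

**Part 1.** Let $H=\{1\le p+q\}$. Theorem B would require a third letter, so we adapt its proof. In Section 4.1, take

$$w_c=qq,\qquad w_b=qqq,\qquad R_c=\{w_c\},\qquad R_b=\{w_b\},\qquad R_a=\{qpq\},$$

and let $\#$ stand for the word $ppp$. Then (2) holds, and with it Lemma 5(a). It remains to prove Lemma 5(b).

Write $|w|_p$ for the number of occurrences of $p$ in $w$. Let $O$ be the union of the following three sets, with congruences taken modulo $3$:

$$\{w:|w|_p\equiv2\},\qquad\{w\notin L:|w|_p\equiv1\},\qquad\{\hat g:g\in\{b,c\}^+\setminus W\}.$$

The map $g\mapsto\hat g$ is injective and $Z\subseteq W$, so $O$ is disjoint from $L$. It suffices to show that $O$ is open: if $uv\in O$, then $upv\in O$ or $uqv\in O$.

For the first set, insert $q$. For the second, insert $p$.

Now let $uv=\hat g$ with $g\notin W$. If $upv\notin L$, then $upv\in O$. Otherwise $upv$ is the word of $\sigma(u'av')$ for some $u'av'\in P$. All maximal runs of $p$ in $\hat g$ have length three, so the inserted $p$ is the isolated one in $qpq$. Hence $g=u'cv'$ and $uqv=\widehat{u'bv'}$. By (3), $u'bv'\notin W$, so $uqv\in O$.

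Sections 4.2 and 4.3 now apply unchanged.

**Part 2.** Write $\alpha,\beta$ for the test and its negation. The hypotheses are

$$1=\alpha+\beta,\qquad\alpha\beta=\beta\alpha=0,\qquad p\le pp,$$

and $q$ is fresh. Let $O$ be the set of words over $\{\alpha,\beta,p\}$ with no factor $\alpha\beta$ or $\beta\alpha$. Define two subsets of $O$:

- $O'$ consists of the words with $|w|_p\ne1$;
- $O_\alpha$ consists of the words in which no $\alpha$ lies between two occurrences of $p$.

All three sets are open. Deleting a test or doubling a $p$ preserves each of them. To insert a test, repeat an adjacent test if there is one, and otherwise insert $\beta$.

Now $p\notin O'$, $p\alpha p\notin O_\alpha$ and $O=O'\cup O_\alpha$. So $\mathrm{cl}(p)\cap\mathrm{cl}(p\alpha p)$ is disjoint from $O$. By symmetry, so is $\mathrm{cl}(p)\cap\mathrm{cl}(p\beta p)$. Their join is therefore disjoint from $O$ and omits $p$.

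However, $p\le_H p\alpha p+p\beta p$. So $H$ is not distributive, and Theorem B applies. ∎

### 5.2 Finite algebras of constants

Suppose there are only finitely many words over $\Sigma$ up to provable equality. Let $\phi$ be the quotient map from regular languages onto the Kleene algebra $K$ presented by $H$.

The finite sums of words form a finite subsemiring of $K$. It is closed under star, because the sums $1+x+\dots+x^n$ stabilise at $x^*$. By induction on expressions, $\phi(R)=\sum_{u\in R}\phi(u)$.

Consequently $\{u:\phi(u)\le\phi(R)\}$ is regular, closed and provably below $R$, so it equals $\mathrm{cl}(R)$. Thus $H$ is reducible over $\Sigma$, and its lattice is that of $K$.

This applies in particular when $\Sigma$ is itself a finite Kleene algebra $K$, and $H_K$ consists of its tables for $+$, $\cdot$, $0$ and $1$.

**Corollary 6.** In the presence of a fresh letter, $H_K$ is complete if and only if the lattice of $K$ is distributive. Its theory is in PSPACE in that case, and undecidable otherwise.

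*Proof.* By Theorem C, only the PSPACE bound remains. Let $K$ be distributive, and let $Q$ be its set of join-irreducible elements. For $w=u_0g_1\cdots g_nu_n$, with $u_i\in\Sigma^*$ and $g_i$ fresh, put

$$\mathrm{gs}(w)=\{j_0g_1\cdots g_nj_n: j_i\in Q,\ j_i\le\phi(u_i)\}.$$

Every element of $K$ is the sum of the join-irreducibles below it, so $w$ is provably equal to $\mathrm{gs}(w)$.

Each $j\in Q$ is join-prime, so $\{u\in\Sigma^*:j\le\phi(u)\}$ is open. By (F3), $\mathrm{gs}(\mathrm{cl}'S)=\mathrm{gs}(S)$. Hence $R\le S$ is valid if and only if $\mathrm{gs}(R)\subseteq\mathrm{gs}(S)$.

From a nondeterministic automaton for $S$, we get one for $\mathrm{gs}(S)$ in polynomial time, by computing the $\phi$-values of the paths between each pair of states. Inclusion of nondeterministic automata is in PSPACE. ∎

For example, the five $\mathbb F_2$-subspaces of the field $\mathbb F_4$ form a Kleene algebra under sum and product of subspaces. Its lattice is $M_3$, so adjoining one free generator makes its theory undecidable.

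### 5.3 The theories of Pous, Rot and Wagemaker

We use their presentations by atoms [13, Sections 4, 6, 9 and 10]. All the following theories are stably reducible.

**KAT and KAPT.** The hypotheses on atoms present finite Kleene algebras. For KAT this is a Boolean algebra. For KAPT all right-hand sides are words. Both are distributive, so Theorem A applies.

**NetKAT.** The axioms not involving dup present the algebra of all binary relations on the atoms, with matrix units $\alpha p_\beta$. This algebra is finite and distributive. Given these axioms, the remaining ones are equivalent to $\alpha\,\mathrm{dup}\,\beta\le0$ for $\alpha\ne\beta$. Adding a hypothesis $E\le0$ preserves reducibility, because the new closure of $L$ is the old closure of $L\cup\Sigma'^*E\Sigma'^*$.

**KAO.** The hypotheses $\alpha\le\alpha\alpha$ are short and have words on the right, so Proposition 4(b) applies.

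**KABO and the equations $1=\sum_{a\in S_i}a$.** These are short. We check distributivity by the usual argument for coverages [7].

Let $\preceq$ be the rewriting preorder generated by the hypotheses between words. These are $a\le1$ and, for KABO, $a\le aa$. Insertions can always be performed before contractions. So if $w\preceq uv$, there are $w_1\preceq u$ and $w_2\preceq v$ with $w\preceq w_1w_2\preceq w$.

Let $Y,Z$ be closed. Put

$$C_w=\mathrm{cl}\{y\in Y\cup Z:y\preceq w\},\qquad N=\{z:w\in C_w\text{ for all }w\preceq z\}.$$

The set $N$ contains $Y\cup Z$ and is downward closed. Suppose $uS_iv\subseteq N$ and $w\preceq uv$. For $a\in S_i$, the word $w_1aw_2$ lies below both $uav$ and $w$, so it belongs to $C_w$. Hence $w_1w_2\in C_w$, and then $w\in C_w$.

Thus $N$ is closed and contains $Y\vee Z$. For closed $X$, this gives $X\cap(Y\vee Z)\subseteq(X\cap Y)\vee(X\cap Z)$, as required.

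## 6. Adding a full element

We prove Theorem E. Put $\Omega=\Sigma\cup\{\top\}$. In this section, "closed" and $\mathrm{cl}$ refer to $H$ over $\Omega$. By Theorem A, $H$ is reducible and distributive over $\Omega$.

Let $r$ be the substitution that sends $\top$ to $\Omega^*$ and fixes the other letters. Given a regular $L$, define

$$C=\mathrm{cl}(r(L)),\qquad S=\{z:(z\top)^kz\in C\text{ for some }k\ge0\}.$$

The substitution $r$ and the passage from $C$ to $S$ are the two operations used by Pous and Wagemaker [14]. We show that $\mathrm{cl}(S)$ is the $H^\top$-closure of $L$, and that it is regular and provably below $L$. Clearly it contains $L$.

**Regularity and provability.** The language $C$ is regular, and $C\le_H r(L)\le_{H^\top}L$ by (F2).

Let $h:\Omega^*\to M$ recognise $C$, and use the notation of Section 3 with $\Omega$ in place of $\Sigma$. Membership of $z$ in $S$ depends only on $h(z)$, so $S$ is a finite union of classes $B_m$. For each such class, there is a $k$ with

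$$B_m\le_{H^\top}(B_m\top)^kB_m\subseteq C.$$

Hence $\mathrm{cl}(S)$ is regular, and $\mathrm{cl}(S)\le_H S\le_{H^\top}L$.

**Closure under $r$.** If $r(X)\subseteq X$, then $r(\mathrm{cl}X)\subseteq\mathrm{cl}X$. Indeed, $\{w:r(w)\subseteq\mathrm{cl}X\}$ contains $X$, and it is closed because $r$ fixes both sides of each hypothesis of $H$.

Applying this to $X=r(L)$ gives $r(C)\subseteq C$. If $z'\in r(z)$, then $(z'\top)^kz'\in r((z\top)^kz)$, so $r(S)\subseteq S$. Therefore $r(\mathrm{cl}S)\subseteq\mathrm{cl}S$.

**If $z\top z\in\mathrm{cl}(S)$, then $z\in\mathrm{cl}(S)$.** Let $T\in t(z)$. The set $O_T\top O_T$ is open by (F3) and contains $z\top z$, so it meets $S$. Hence there are $m,m'\in T$ and $k\ge0$ with

$$(B_m\top B_{m'}\top)^kB_m\top B_{m'}\subseteq C.$$

Since $C$ is closed, (F1) lets us replace $B_m$ and $B_{m'}$ by their closures. So $(y\top)^{2k+1}y\in C$ for every $y\in D_T$, which gives $D_T\subseteq S$. This holds for all $T\in t(z)$, so $z\in\mathrm{cl}(S)$ by Lemma 1.

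**Conclusion.** The language $\mathrm{cl}(S)$ is closed under $H$. Being closed under $r$, it is also closed under the hypotheses $R\le\top$.

Suppose $uR\top Rv\subseteq\mathrm{cl}(S)$, and let $w\in R$. In $uw\top wv$, replace the displayed $\top$ by $v\top u$. This gives $uwv\top uwv\in\mathrm{cl}(S)$, and hence $uwv\in\mathrm{cl}(S)$.

Thus $\mathrm{cl}(S)$ is closed under $H^\top$, contains $L$, and is provably below $L$. By soundness it is the $H^\top$-closure of $L$. If $H$ is finite, every step is effective by (F6). ∎
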